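\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=32mm,right=32mm,top=31mm,bottom=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ri}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dispersive homogenization on large time scales\\
  by a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dohnal, Lamacz and Schweizer proved that waves in an $\eps$-periodic
  medium follow a well-posed fourth order equation with constant
  coefficients, up to an error of order $\eps$, for times of order
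  $\eps^{-2}$. We give a short and self-contained proof. The solution
  is compared with the Fourier multiplier defined by the lowest Bloch
  eigenvalue. The difference is exactly orthogonal to the lowest Bloch
  waves, so a Poincar\'e inequality and conservation of energy bound
  it for all times. What remains is a comparison of two scalar
  symbols. The proof uses no Bloch expansion, no correctors and no
  approximation of eigenfunctions. It gives the estimate in
  $L^2(\R^n)$, in every dimension and for bounded measurable
  coefficients.
\end{abstract}

\section{Introduction}

A long wave that travels through a finely periodic medium behaves at
first as if the medium were homogeneous. Over long distances it
disperses. This note is about the proof of that statement for the
model problem
\begin{equation}\label{eq:wave}
  \del_t^2 u^\eps=\nabla\cdot\big(a_Y(x/\eps)\nabla u^\eps\big),
  \qquad u^\eps(\cdot,0)=f,\qquad \del_t u^\eps(\cdot,0)=0,
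\end{equation}
where $x\in\R^n$ and $t\ge0$. We write $Y:=(-\pi,\pi)^n$ for the
periodicity cell and $Z:=(-1/2,1/2)^n$ for the dual cell.

\begin{assumption}\label{ass}
  The dimension $n\ge1$ is arbitrary. The field $a_Y$ is measurable and
  $Y$-periodic, its values are real symmetric matrices, and
  $\gamma|\xi|^2\le\xi\cdot a_Y(y)\xi\le\Gamma|\xi|^2$ for all
  $y,\xi\in\R^n$, with constants $0<\gamma\le\Gamma$. The initial datum
  is a real function $f\in H^5(\R^n)$.
\end{assumption}

The effective coefficients come from the lowest Bloch eigenvalue. For
$k\in\R^n$ and $\varphi,\psi\in H^1_\per(Y;\C)$ let
\[
  q_k(\varphi,\psi):=\int_Y a_Y(\nabla+\ri k)\varphi\cdot
  \overline{(\nabla+\ri k)\psi},\qquad
  q_k(\varphi):=q_k(\varphi,\varphi),
\]
and
\begin{equation}\label{eq:mu}
  \mu_0(k):=\min\big\{q_k(\varphi):\ \varphi\in H^1_\per(Y;\C),\
  \|\varphi\|_{L^2(Y)}=1\big\}.
\end{equation}
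Fully symmetric tensors $A$ and $C$ are defined by the Taylor expansion
at $k=0$ (see Lemma \ref{lem:taylor}),
\begin{equation}\label{eq:taylor}
  \mu_0(k)=A(k)+C(k)+O(|k|^6).
\end{equation}
Here $A(k):=\sum A_{ij}k_ik_j$ and $C(k):=\sum C_{ijlm}k_ik_jk_lk_m$.
We use the same notation for other tensors of order two and four.
Replacing $k_j$ by $\del_j$ gives the operators $AD^2$ and $CD^4$.

\paragraph{Main result.}
The effective model of Dohnal, Lamacz and Schweizer \cite{DLS14} is
\begin{equation}\label{eq:eff}
  \begin{gathered}
    \del_t^2w^\eps=AD^2w^\eps+\eps^2ED^2\del_t^2w^\eps
    -\eps^2FD^4w^\eps,\\
    w^\eps(\cdot,0)=f,\qquad\del_tw^\eps(\cdot,0)=0.
  \end{gathered}
\end{equation}
We call a pair $(E,F)$ \emph{admissible} if $E$ is symmetric and
positive semidefinite on $\R^n$, $F$ is symmetric and positive
semidefinite as a bilinear form on $\R^{n\times n}$, and
\begin{equation}\label{eq:adm}
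  F(k)=C(k)+E(k)A(k)\qquad\text{for all }k\in\R^n .
\end{equation}
These are the properties required of $E$ and $F$ in
\cite[Lemma 3.1]{DLS14}, where \eqref{eq:adm} is written as
$-CD^4=ED^2AD^2-FD^4$. Lemma \ref{lem:decompose} below shows that
admissible pairs always exist, and that the explicit pair given in
\cite{DLS14} for symmetric media is one of them.

\begin{theorem}\label{thm:main}
  Let Assumption \ref{ass} hold, let $(E,F)$ be admissible and let
  $\eps>0$.
  \begin{enumerate}
  \item {\bf Well-posedness.} For every $T>0$, problem \eqref{eq:eff}
    has exactly one weak solution
    $w^\eps\in L^\infty(0,T;H^2(\R^n))\cap W^{1,\infty}(0,T;H^1(\R^n))$.
  \item {\bf Error estimate.} With a constant $c=c(a_Y,E)$, for all
    $t\ge0$,
    \begin{equation}\label{eq:main}
      \|u^\eps(t)-w^\eps(t)\|_{L^2(\R^n)}
      \le\frac{4\Gamma}{\gamma}\,\eps\,\|\nabla f\|_{L^2(\R^n)}
      +c\,\eps^4t\,\|f\|_{H^5(\R^n)} .
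    \end{equation}
    Moreover, for every $T_0>0$ there is $C_0=C_0(a_Y,E,T_0,f)$ with
    \begin{equation}\label{eq:main2}
      \sup_{t\in[0,T_0\eps^{-2}]}
      \|u^\eps(t)-w^\eps(t)\|_{L^2(\R^n)}\le C_0\,\eps .
    \end{equation}
  \end{enumerate}
\end{theorem}

This contains the main theorem of \cite{DLS14} (Theorem 1.2 there). In
that theorem $n\le3$, the field $a_Y$ is of class $C^1$ and has cubic
symmetry, and $f\in L^1\cap L^2$ has a compactly supported Fourier
transform. Such data satisfy Assumption \ref{ass}. The tensor $E$ is
determined by $a_Y$, and the error is measured in the norm of
$L^2+L^\infty$, which is at most the $L^2$-norm.

\subsection*{Comparison with the literature}

Homogenization of \eqref{eq:wave} on bounded time intervals is
classical, see \cite{BFM}. Santosa and Symes \cite{SS} used Bloch waves
to identify the dispersive correction, and observed that only the
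lowest band matters. The passage from the resulting ill-posed equation
to a Boussinesq equation like \eqref{eq:eff} goes back to Fish, Chen
and Nagai \cite{FCN}. Lamacz \cite{L} justified it for $n=1$.

\paragraph{Proofs of dispersive models.}
The proof in \cite{DLS14} expands $u^\eps$ in Bloch waves and discards
the upper bands. It then replaces the lowest eigenfunction by a
constant and the Bloch coefficient of $f$ by its Fourier transform,
using elliptic regularity. A Galerkin scheme, a Gronwall argument and
an interpolation lemma connect the result with $w^\eps$. The sequel
\cite{DLS15} removes the symmetry assumption by a new decomposition
lemma and keeps this analysis.

A second group of proofs builds approximate solutions from a hierarchy
of correctors. It includes the work of Abdulle and Pouchon
\cite{AP16,AP20}, Benoit and Gloria \cite{BG}, Allaire,
Lamacz-Keymling and Rauch \cite{ALR}, and Duerinckx, Gloria and Ruf
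\cite{DGR}. These papers reach longer times, higher accuracy or random
media. In particular, $L^2$-estimates for rough coefficients in any
dimension are known from \cite{BG}, and we claim no novelty for these
features of Theorem \ref{thm:main}.

A third approach is that of Birman and Suslina \cite{BS04,BS09}, see
also \cite{DS} and the survey \cite{CL}. It decomposes the operator
into a direct integral and approximates the spectral projection of the
lowest band by perturbation theory. This yields operator estimates for
the non-dispersive limit.

\paragraph{The present argument.}
Each of these proofs approximates the lowest Bloch wave, its spectral
projection, or the corresponding two-scale profile. We omit that step.
Our comparison function is the multiplier
$U^\eps=\cos\big(t\sqrt{\mu_0(\eps D)}/\eps\big)f$ with $D=-\ri\nabla$.
Since $\mu_0$ is periodic in $k$, the lowest band cancels
\emph{exactly} in $u^\eps-U^\eps$, whatever the eigenfunctions look
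like. A Poincar\'e inequality then gives
$\|u^\eps-U^\eps\|_{L^2}\le c\,\eps\|\nabla(u^\eps-U^\eps)\|_{L^2}$, and
the gradient is bounded by the energy.

The ingredients are not new. For band-limited data $U^\eps$ appears in
\cite{DLS14}, following \cite{SS}. The use of a band function as a
Fourier multiplier is the effective Hamiltonian of solid state physics,
see \cite{PST}. The spectral gap and the regularity of $\mu_0$ near $0$
are standard \cite{CV}; we include their short proofs. An estimate
like Theorem \ref{thm:uniform} can also be derived from the projection
bounds of \cite{BS04}. Our contribution is the direct argument by exact
cancellation, which we have not found in the literature.

Section \ref{sec:bloch} compares $u^\eps$ with $U^\eps$, and Section
\ref{sec:eff} compares $U^\eps$ with $w^\eps$. No result of the papers
above is used in the proofs.

\section{Approximation with the lowest Bloch eigenvalue}
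\label{sec:bloch}

We write $\hat g(k)=(2\pi)^{-n/2}\int_{\R^n}g(x)e^{-\ri k\cdot x}\,dx$
for the Fourier transform, $\|\cdot\|$ for the norm of $L^2(\R^n)$, and
$(\cdot,\cdot)_Y$ and $\|\cdot\|_Y$ for the scalar product and the norm
of $L^2(Y)$. The letter $c$ denotes constants that depend only on $a_Y$
and $E$.

\subsection{A Poincar\'e inequality on the cell}

By Rellich's theorem the minimum in \eqref{eq:mu} is attained. Every
minimizer $\psi$ satisfies
\begin{equation}\label{eq:EL}
  q_k(\varphi,\psi)=\mu_0(k)\,(\varphi,\psi)_Y
  \qquad\text{for all }\varphi\in H^1_\per(Y).
\end{equation}
As an infimum of continuous functions of $k$, the function $\mu_0$ is
Borel measurable. The identities
$q_{k+l}(\varphi)=q_k(e^{\ri l\cdot y}\varphi)$ for $l\in\Z^n$ and
$q_{-k}(\varphi)=q_k(\bar\varphi)$ show that
\begin{equation}\label{eq:periodic}
  \mu_0(k+l)=\mu_0(k)=\mu_0(-k)\qquad
  \text{for all }k\in\R^n,\ l\in\Z^n .
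\end{equation}
Let $\varphi_l$ be the coefficients of $\varphi$ in the orthonormal
basis $(2\pi)^{-n/2}e^{\ri l\cdot y}$, $l\in\Z^n$. Ellipticity and
Parseval's identity give
\begin{equation}\label{eq:form}
  \gamma\sum_l|k+l|^2|\varphi_l|^2\le q_k(\varphi)
  \le\Gamma\sum_l|k+l|^2|\varphi_l|^2 .
\end{equation}
For $k\in Z$ we have $|k+l|\ge|k|$ for all $l$, and $|k+l|\ge1/2$ for
$l\ne0$. The first of these facts, and a constant test function, yield
\begin{equation}\label{eq:bounds}
  \mu_0(k)\ge\gamma|k|^2\quad\text{on }Z,\qquad
  0\le\mu_0(k)\le\Gamma|k|^2\quad\text{on }\R^n .
\end{equation}
The second yields the following lemma.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
  Let $k\in Z$ and let $\psi$ be a minimizer in \eqref{eq:mu}. If
  $\varphi\in H^1_\per(Y)$ and $(\varphi,\psi)_Y=0$, then
  $q_k(\varphi)\ge\frac\gamma4\|\varphi\|_Y^2$.
\end{lemma}

\begin{proof}
  We may assume $\|\varphi\|_Y=1$. The plane spanned by $\varphi$ and
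  $\psi$ contains a unit vector $\eta=z_1\varphi+z_2\psi$ with mean
  zero. By \eqref{eq:form}, $q_k(\eta)\ge\gamma/4$. By \eqref{eq:EL},
  $q_k(\varphi,\psi)=0$. Since $q_k(\psi)\le q_k(\varphi)$ and
  $|z_1|^2+|z_2|^2=1$,
  \[
    \gamma/4\le q_k(\eta)=|z_1|^2q_k(\varphi)+|z_2|^2q_k(\psi)
    \le q_k(\varphi).\qedhere
  \]
\end{proof}

\subsection{An approximation for all times}

For $f\in H^1(\R^n)$, problem \eqref{eq:wave} has a unique weak
solution in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$. We use two
textbook properties of it: the energy is conserved, and the speed of
propagation is finite (see Appendix \ref{app}). Define $U^\eps$ by
\begin{equation}\label{eq:U}
  \hat U^\eps(k,t):=\cos\Big(\frac t\eps\sqrt{\mu_0(\eps k)}\Big)\,
  \hat f(k),\qquad k\in\R^n .
\end{equation}

\begin{theorem}\label{thm:uniform}
  For all $f\in H^1(\R^n)$, $\eps>0$ and $t\ge0$,
  \begin{equation}\label{eq:uniform}
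    \|u^\eps(t)-U^\eps(t)\|\le\frac{4\Gamma}{\gamma}\,\eps\,
    \|\nabla f\| .
  \end{equation}
\end{theorem}

\begin{proof}
  The substitution $(x,t)\mapsto(\eps x,\eps t)$ reduces the claim to
  $\eps=1$, and we drop the superscript.

  \smallskip\emph{Step 1. Energy.} Conservation of energy gives
  $\|\del_tu(t)\|^2+\gamma\|\nabla u(t)\|^2\le\Gamma\|\nabla f\|^2$, and
  \eqref{eq:U} gives $\|\nabla U(t)\|\le\|\nabla f\|$. Hence the error
  $r:=u(t)-U(t)$ satisfies
  \begin{equation}\label{eq:energy}
    \|\nabla r\|\le2\sqrt{\Gamma/\gamma}\,\|\nabla f\| .
  \end{equation}
  Also $\|r\|\le2\|f\|+t\sqrt\Gamma\|\nabla f\|$, so for fixed $t$ the
  linear map $f\mapsto r$ is continuous from $H^1$ to $L^2$. We may
  therefore assume $f\in C_c^\infty(\R^n)$. Then $u$ vanishes outside a
  fixed ball on each bounded time interval.

  \smallskip\emph{Step 2. Orthogonality.} Fix $k\in Z$ and a minimizer
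  $\psi$ in \eqref{eq:mu}, and put $W(x):=e^{\ri k\cdot x}\psi(x)$. For
  $g\in H^1(\R^n)$ with compact support, the locally finite sum
  \[
    (Pg)(y):=\sum_{m\in\Z^n}g(y+2\pi m)\,e^{-\ri k\cdot(y+2\pi m)}
  \]
  belongs to $H^1_\per(Y)$, and $P\nabla g=(\nabla+\ri k)Pg$. Cutting
  $\R^n$ into translates of $Y$, we find
  \[
    (Pg)_l=\hat g(k+l),\qquad
    \int_{\R^n}g\,\overline W=(Pg,\psi)_Y,\qquad
    \int_{\R^n}a_Y\nabla g\cdot\nabla\overline W=q_k(Pg,\psi).
  \]
  Because $u$ has bounded support, we may test the wave equation with
  $W\in H^1_{\rm loc}(\R^n)$. By \eqref{eq:EL}, the function
  $b(t):=(Pu(t),\psi)_Y$ solves $b''=-\mu_0(k)\,b$ with $b'(0)=0$. Thus
  $b(t)=\cos(t\sqrt{\mu_0(k)})\,b(0)$, which says that
  \[
    \varphi:=Pu(t)-\cos\big(t\sqrt{\mu_0(k)}\big)\,Pf
    \qquad\text{satisfies}\qquad(\varphi,\psi)_Y=0 .
  \]
  Since $\mu_0(k)=\mu_0(k+l)$, the Fourier coefficients of $\varphi$
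  are
  \[
    \varphi_l=\hat u(k+l,t)-\cos\big(t\sqrt{\mu_0(k+l)}\big)\,
    \hat f(k+l)=\hat r(k+l).
  \]

  \smallskip\emph{Step 3. Poincar\'e inequality.} Lemma
  \ref{lem:poincare} and \eqref{eq:form} give, for every $k\in Z$,
  \[
    \sum_l|\hat r(k+l)|^2\le\frac4\gamma\,q_k(\varphi)
    \le\frac{4\Gamma}\gamma\sum_l|k+l|^2|\hat r(k+l)|^2 .
  \]
  The two outer terms do not involve $\psi$, so we can integrate them
  over $k\in Z$. The cubes $Z+l$ tile $\R^n$, and we obtain
  $\|r\|\le2\sqrt{\Gamma/\gamma}\,\|\nabla r\|$. Together with
  \eqref{eq:energy}, this is \eqref{eq:uniform}.
\end{proof}

\subsection{Taylor expansion of the eigenvalue}

The next lemma justifies the definition \eqref{eq:taylor} of $A$ and
$C$. It is well known \cite{CV}.

\begin{lemma}\label{lem:taylor}
  The function $\mu_0$ is smooth near $k=0$. Its Taylor expansion has
  the form \eqref{eq:taylor}, and for all $k\in\R^n$
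  \begin{equation}\label{eq:taylor-global}
    A(k)\ge\gamma|k|^2,\qquad|\mu_0(k)-A(k)-C(k)|\le c\,|k|^6 .
  \end{equation}
\end{lemma}

\begin{proof}
  Let $L(k):=-(\nabla+\ri k)\cdot a_Y(\nabla+\ri k)$, and let $X$ be
  the space of functions in $H^1_\per(Y)$ with mean zero. The map
  \[
    \R^n\times\C\times X\to H^{-1}_\per(Y),\qquad
    (k,\lambda,\chi)\mapsto(L(k)-\lambda)(1+\chi),
  \]
  is a continuous polynomial and vanishes at the origin. Its derivative
  there with respect to $(\lambda,\chi)$ is
  $(\lambda,\chi)\mapsto L(0)\chi-\lambda$. This is an isomorphism:
  testing with $1$ determines $\lambda$, and the Lax--Milgram lemma
  then determines $\chi$. The implicit function theorem provides a
  smooth eigenvalue $\lambda(k)$ of $L(k)$ near $k=0$, with
  $\lambda(0)=0$. By Lemma \ref{lem:poincare}, every eigenvalue of
  $L(k)$ other than $\mu_0(k)$ is at least $\gamma/4$, because its
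  eigenfunctions are orthogonal to $\psi$. Hence $\lambda(k)=\mu_0(k)$
  for small $k$.

  Since $\mu_0$ is even and $\mu_0(0)=0$, we obtain \eqref{eq:taylor}.
  The lower bound in \eqref{eq:bounds} passes to $A$. The second
  inequality in \eqref{eq:taylor-global} is Taylor's theorem on a small
  ball around $0$. Outside this ball, each of $\mu_0$, $A$ and $|C|$ is
  at most $c|k|^6$, by \eqref{eq:bounds} and homogeneity.
\end{proof}

\subsection{Symmetric media}

This subsection serves only to recover the explicit coefficients of
\cite{DLS14}. Suppose that
\begin{equation}\label{eq:sym}
  a_Y(Sy)=S\,a_Y(y)\,S^T
\end{equation}
whenever $S$ reflects one coordinate or exchanges two coordinates. A
change of variables gives $q_k(\varphi\circ S)=q_{Sk}(\varphi)$, hence
$\mu_0(Sk)=\mu_0(k)$. So $A(k)$ and $C(k)$ are symmetric polynomials in
$k_1^2,\dots,k_n^2$. That is, with real numbers $a^*>0$, $\alpha$ and
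$\beta$ (we take $\beta=0$ if $n=1$),
\begin{equation}\label{eq:cubic}
  A(k)=a^*|k|^2,\qquad
  C(k)=\alpha\sum_ik_i^4+3\beta\sum_{i\ne j}k_i^2k_j^2 .
\end{equation}

\begin{remark}
  In \cite{DLS14} the symmetry is written as $a_Y(Sy)=a_Y(y)$. For
  scalar coefficients this is \eqref{eq:sym}. For matrix coefficients
  it does not imply \eqref{eq:cubic} without the conjugation by $S$, as
  a constant anisotropic matrix shows. Theorem \ref{thm:main} covers
  both readings, since it assumes no symmetry and holds for every
  admissible pair.
\end{remark}

\section{The weakly dispersive equation}\label{sec:eff}

\subsection{Admissible coefficients}

The existence of admissible pairs for general media was proved in
\cite{DLS15}. We obtain one by adding a large multiple of a definite
tensor, a device found in \cite{AP16,AP20}. Let $|\cdot|$ be the
Euclidean norm of a tensor and $\{z\}_+:=\max\{z,0\}$.

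\begin{lemma}\label{lem:decompose}
  (a) For $s\ge|C|/\gamma^2$, the pair $E:=sA$,
  $F_{ijlm}:=C_{ijlm}+sA_{il}A_{jm}$ is admissible.

  (b) If \eqref{eq:cubic} holds, then the pair of
  \cite[Lemma 3.1]{DLS14} is admissible. It is given by
  \[
    E_{ii}=\frac{\{-\alpha\}_++3\{-\beta\}_+}{a^*},\quad
    F_{iiii}=\{\alpha\}_++3\{-\beta\}_+,\quad
    F_{ijij}=\{-\alpha\}_++3\{\beta\}_+
  \]
  for $i\ne j$, all other entries being zero.
\end{lemma}

\begin{proof}
  (a) The symmetries and \eqref{eq:adm} are clear. For
  $\xi\in\R^{n\times n}$,
  \[
    \sum F_{ijlm}\xi_{ij}\xi_{lm}
    \ge s\,|A^{1/2}\xi A^{1/2}|^2-|C|\,|\xi|^2
    \ge(s\gamma^2-|C|)\,|\xi|^2\ge0 .
  \]
  (b) Both tensors are diagonal with nonnegative entries. With
  $s:=\{-\alpha\}_++3\{-\beta\}_+$ we have $F_{iiii}=\alpha+s$ and
  $F_{ijij}=3\beta+s$. Hence $F(k)=C(k)+s|k|^4=C(k)+E(k)A(k)$.
\end{proof}

\subsection{Comparison of the symbols}

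As in \cite{DLS14}, a function $w^\eps$ in the class of Theorem
\ref{thm:main} is a weak solution of \eqref{eq:eff} if $w^\eps(0)=f$
and
\[
  \int_0^T\!\!\int_{\R^n}\Big(-\del_tw^\eps\,\del_t\phi
  -\eps^2E\nabla\del_tw^\eps\cdot\nabla\del_t\phi
  +A\nabla w^\eps\cdot\nabla\phi+\eps^2FD^2w^\eps:D^2\phi\Big)=0
\]
for all $\phi\in C^1_c([0,T);H^2(\R^n))$. The dispersion relation of
\eqref{eq:eff} is described by
\[
  \nu(k):=\frac{A(k)+F(k)}{1+E(k)},\qquad
  0\le\nu(k)\le c\,(|k|^2+|k|^4).
\]

\begin{theorem}\label{thm:symbols}
  Under the assumptions of Theorem \ref{thm:main}, problem
  \eqref{eq:eff} has exactly one weak solution. It is given by
  \begin{equation}\label{eq:w}
    \hat w^\eps(k,t)=\cos\Big(\frac t\eps\sqrt{\nu(\eps k)}\Big)\,
    \hat f(k),
  \end{equation}
  and for all $t\ge0$
  \begin{equation}\label{eq:U-w}
    \|U^\eps(t)-w^\eps(t)\|\le c\,\eps^4t\,\|f\|_{H^5(\R^n)} .
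  \end{equation}
\end{theorem}

\begin{proof}
  \emph{Step 1. Well-posedness.} By the bound on $\nu$, formula
  \eqref{eq:w} defines a function of class $C^j([0,\infty);H^{5-2j})$
  for $j=0,1,2$. It solves \eqref{eq:eff}, as one sees in Fourier
  variables. Conversely, let $w^\eps$ be a weak solution and
  $B\subset\R^n$ a ball. Test functions $\phi=\theta(t)g(x)$ with
  $\hat g$ supported in $B$ show that, in $L^2(B)$,
  \[
    \del_t^2\hat w^\eps=-\eps^{-2}\nu(\eps k)\,\hat w^\eps,\qquad
    \hat w^\eps(0)=\hat f,\qquad\del_t\hat w^\eps(0)=0 .
  \]
  This is a linear ordinary differential equation with a bounded
  operator, so \eqref{eq:w} holds on every ball $B$.

  \smallskip\emph{Step 2. Approximation.} Condition \eqref{eq:adm}
  means that
  \[
    \nu(k)=A(k)+C(k)-\frac{E(k)\,C(k)}{1+E(k)} .
  \]
  With \eqref{eq:taylor-global} we get $|\nu(k)-\mu_0(k)|\le c|k|^6$ on
  $\R^n$. We claim that
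  \begin{equation}\label{eq:roots}
    \big|\sqrt{\nu(k)}-\sqrt{\mu_0(k)}\big|\le c\,|k|^5
    \qquad\text{for all }k\in\R^n .
  \end{equation}
  For $k=0$ both roots vanish. For $0\ne k\in Z$, the left side is at
  most $|\nu-\mu_0|/\sqrt{\mu_0}$, and $\mu_0(k)\ge\gamma|k|^2$. For
  $k\notin Z$, it is at most $|\nu-\mu_0|^{1/2}\le c|k|^3$, and
  $|k|\ge1/2$. This proves \eqref{eq:roots}.

  The cosine has Lipschitz constant $1$, so \eqref{eq:U}, \eqref{eq:w}
  and \eqref{eq:roots} imply
  $|\hat U^\eps-\hat w^\eps|\le c\,\eps^4t\,|k|^5|\hat f|$. Plancherel's
  theorem gives \eqref{eq:U-w}.
\end{proof}

\paragraph{The main theorem.}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Well-posedness is part of Theorem \ref{thm:symbols}. Adding
  \eqref{eq:uniform} and \eqref{eq:U-w} gives \eqref{eq:main}. If
  $\eps\le1$ and $t\le T_0\eps^{-2}$, then $\eps^4t\le T_0\eps$, and
  \eqref{eq:main2} follows. If $\eps>1$, we use
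  $\|U^\eps(t)-w^\eps(t)\|\le2\|f\|\le2\eps\|f\|$ in place of
  \eqref{eq:U-w}.
\end{proof}

\section*{Conclusions}

The error in dispersive homogenization has two independent parts. The
first is the distance between $u^\eps$ and the multiplier $U^\eps$. It
is of order $\eps$ for all times, with a constant that depends only on
the contrast $\Gamma/\gamma$ and on $\|\nabla f\|$. The second is a
phase error between two Fourier multipliers, and it alone limits the
time scale. For the model \eqref{eq:eff} it is $O(\eps^4t)$, so
\eqref{eq:main} gives an error of order $\eps$ even for
$t\le T_0\eps^{-3}$.

\appendix

\section{Energy and speed of propagation}\label{app}

We recall why the two properties used in Theorem \ref{thm:uniform} hold
for measurable coefficients. Let $\eps=1$ and let $L$ be the
self-adjoint operator of the form $\int a_Y\nabla g\cdot\nabla g$ on
$H^1(\R^n)$. Then $u(t)=\cos(t\sqrt L)f$. By the spectral theorem, the
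integral of $e:=|\del_tu|^2+a_Y\nabla u\cdot\nabla u$ is constant in
time.

Let $R>0$ and $\rho(x,t):=\theta(|x|-R-\sqrt\Gamma\,t)$, where $\theta$
is smooth and nondecreasing, equal to $0$ exactly on $(-\infty,0]$ and
equal to $1$ on $[1,\infty)$. For $f$ in the domain of $L$, testing the
equation with $\rho\,\del_tu$ gives
\[
  \frac{d}{dt}\int\rho\,e
  =\int\big(e\,\del_t\rho-2\,\del_tu\;a_Y\nabla u\cdot\nabla\rho\big)
  \le\int e\,\big(\del_t\rho+\sqrt\Gamma\,|\nabla\rho|\big)=0 .
\]
By density, $\int\rho\,e$ is nonincreasing in $t$ for every
$f\in H^1(\R^n)$. If $f$ vanishes for $|x|>R$, this integral is zero at
$t=0$ and hence for all $t$. So $\del_tu$, and with it $u$, vanishes
for $|x|>R+\sqrt\Gamma\,t$.

\end{document}
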